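\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}

\title[Semiampleness via the zero section]
{Semiampleness on Jacobian elliptic surfaces via the zero section}
\author{Claude}
\date{Autonomous unpublished manuscript}

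\begin{document}

\begin{abstract}
Let $\pi\colon X\to\PP^1$ be a Jacobian elliptic surface of Kodaira dimension one whose Mori cone is generated by the zero section and the fiber components. Laface and Li recently studied the case in which all reducible fibers are even cycles. They proved that nef isotropic divisors are semiample, and gave criteria for $X$ to be, or not to be, a Mori dream surface. We give a shorter proof of their theorem. Its semiampleness statements come from one bound for linear systems, which expresses the fact that a point on an elliptic curve does not move. Its negative statements come from the elliptic involution and one intersection number. The same argument proves their counterexample with fibers $I_4+3I_3+23I_1$, where the inequality $1>\frac12+\frac19$ replaces a computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective surface with $q=0$, being a Mori dream space in the sense of Hu and Keel \cite{HK00} amounts to two conditions: the effective cone must be rational polyhedral, and all nef divisors must be semiample \cite[Corollary~2.6]{AHL10}. This paper concerns the second condition, for a class of elliptic surfaces on which the first is easy to check.

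We work over $\C$. Consider a relatively minimal elliptic surface $\pi\colon X\to\PP^1$ with zero section $C_0$, finite Mordell--Weil group $\MW(\pi)$, and $\chi=\chi(\OO_X)\ge3$. Assume that its reducible fibers have types $I_{n_1},\dots,I_{n_s}$, and put
\[
 \delta(\pi)=\sum_{i=1}^s\frac{\lfloor n_i^2/4\rfloor}{n_i},
 \qquad N(\pi)=\sum_{i=1}^s n_i .
\]
Curves are reduced and irreducible, and $h^i(L)$ stands for $\dim H^i(X,\OO_X(L))$. The surface has the \emph{bounded cohomology property} (BCP) if $h^1(C)/h^0(C)$ is bounded as $C$ runs over the curves on $X$.

Laface, Li and Liu \cite[Theorem~1.1]{LLL26} showed that $C_0$ and the fiber components generate $\NE(X)$ exactly when $\delta(\pi)\le\chi$. They also showed that $X$ is a Mori dream surface when $N(\pi)\le2\chi+3$. Laface and Li then obtained the following theorem, and our main purpose is to simplify its proof.

\begin{theorem}[{\cite[Theorem~1.4]{LL26a}}]\label{thm:even}
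Let $\pi$ be as above, with $\delta(\pi)\le\chi$. Suppose that $n_i=2m_i$ is even for all $i$, and let $T=\sum_i m_i$.
\begin{enumerate}
\item[(a)] Every nef divisor $D$ with $D^2=0$ is semiample, and $X$ has the BCP.
\item[(b)] If all $m_i=1$, then $X$ is a Mori dream surface. Here the hypothesis $\delta(\pi)\le\chi$ reads $N(\pi)\le4\chi$.
\item[(c)] $X$ is a Mori dream surface whenever $N(\pi)\le2\chi+4$.
\item[(d)] If $m_i\ge2$ and $T-m_i>\chi$ for some $i$, then some big and nef divisor on $X$ is not semiample, so $X$ is not a Mori dream surface.
\item[(e)] When a fiber of type $I_4$ occurs, the Mori dream property is equivalent to $N(\pi)\le2\chi+4$.
\end{enumerate}
\end{theorem}

The second main result of \cite{LL26a} shows that the semiampleness in (a) can fail for odd fibers. Our method proves it too.

\begin{theorem}[{\cite[Theorem~1.7]{LL26a}}]\label{thm:odd}
Some Jacobian elliptic surface $\pi\colon X\to\PP^1$ with singular fibers $I_4+3I_3+23I_1$, and thus with $\delta(\pi)=\chi=3$, has $\MW(\pi)=0$ and the following properties.
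\begin{enumerate}
\item The cone $\Nef(X)$ has eight nonvertical isotropic extremal rays. The primitive generator $D$ of each is not semiample, and satisfies $h^0(D)=1$, $\kappa(X,D)=0$ and
\[
 \pi_*\OO_X(D)\simeq\OO_{\PP^1}\oplus\OO_{\PP^1}(-2)\oplus\OO_{\PP^1}(-1)^{\oplus4}.
\]
\item Every curve $C\subset X$ satisfies $h^1(C)\le h^0(C)$. In particular, $X$ has the BCP.
\end{enumerate}
\end{theorem}

As in \cite{LLL26,LL26a}, the nef cone is generated by a fiber and finitely many classes $H_S$, and one has to decide which $H_S$ are semiample. We simplify this in three places.

For (a)--(c), the proof in \cite{LL26a} has three separate parts. It studies the Picard group of a nonreduced isotropic cycle. It splits a rank-two direct image and checks global generation on each type of fiber. Finally, it bounds case by case the arithmetic genus of every cycle on a null locus. We replace all three by Lemma~\ref{lem:count}, applied once to $2H_S-C_0$ and once to an adjoint divisor.

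For (d), Laface and Li expand a section $f$ of a multiple of $H_S$ in Weierstrass monomials, and control one coefficient through valuations on the resolution \cite[Lemma~3.13]{LL26a}. The idea that the obstruction is a section of $\OO_{\PP^1}(\chi)$ with too many zeros is theirs. We obtain that section as the derivative of $f/\iota^*f$ along $C_0$, where $\iota$ is the elliptic involution. One intersection number then bounds its order of vanishing (Proposition~\ref{prop:obstruction}).

For Theorem~\ref{thm:odd}, the proof in \cite{LL26a} finds the ranks of eight $75\times54$ matrices by computer. Here Proposition~\ref{prop:obstruction} reduces the question to a triangle inequality. We keep their initial surface, up to the choice of one polynomial factor, and their use of Kloosterman's theorem to make $\MW(\pi)$ finite.

\begin{remark}
Parts of Theorem~\ref{thm:even} have since been strengthened by Laface and Li. In \cite{LL26b} they obtain (b) from a presentation of the Cox ring. They also obtain (c), for fibers of any parity, by building generators of the Cox ring from sections that do not vanish on $C_0$. In \cite[Theorem~1.5]{LL26c} they use uniform growth estimates to prove the BCP for all surfaces with $q=0$ whose Mori cone is generated by finitely many curves. We need neither Cox ring generators nor those estimates. Our step-by-step comparison is with \cite{LL26a} only, which contains the only proofs of (d), (e) and Theorem~\ref{thm:odd} known to us.
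\end{remark}

Section~\ref{sec:nef} describes the nef cone, the obstruction to semiampleness, and a criterion for the BCP. Theorem~\ref{thm:even} is proved in Section~\ref{sec:even}, and Theorem~\ref{thm:odd} in Section~\ref{sec:odd}. No result of \cite{LLL26,LL26a,LL26b,LL26c,Li26} is assumed.

\section{Nef divisors and the zero section}\label{sec:nef}

\subsection{Notation and standard results}

In Sections~\ref{sec:nef} and~\ref{sec:even}, the fibration $\pi$ is as in the introduction and $\delta(\pi)\le\chi$. The $n_i$ may have either parity until Subsection~\ref{subsec:proof}. Fix a smooth fiber $F$. Write the reducible fiber over $p_i$ as $F_i=\sum_{j\in\Z/n_i}C_{i,j}$, numbered cyclically so that $C_{i,0}$ meets $C_0$.

We use the basic theory of elliptic surfaces \cite{Shi90,SS19}. One has $q(X)=0$ and $K_X\sim(\chi-2)F$, so $h^0(K_X)=\chi-1$. Every section has self-intersection $-\chi$. Numerical and linear equivalence agree on $X$. The quotient of $\Pic(X)$ by the subgroup generated by $C_0$, $F$ and the $C_{i,j}$ is $\MW(\pi)$.

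Besides Riemann--Roch, Serre duality, the Hodge index theorem and the criterion of \cite{AHL10} recalled above, we need two classical facts.
\begin{enumerate}
\item[(V)] If $L$ is a big and nef divisor, then $h^1(K_X+L)=0$ \cite{Ram72}.
\item[(P)] If $Z>0$ is a divisor with $H^1(Z,\OO_Z)=0$, then a line bundle on $Z$ of degree zero on every component is trivial. This follows from the exponential sequence; see also \cite[Theorem~1.7]{Art62}.
\end{enumerate}

\subsection{Effective generators of the nef cone}

The classes $H_S$ below come from \cite{LLL26}, and the divisors $P_i$ from \cite[Lemma~2.5]{LL26a}.

A \emph{selection} is a tuple $S=(d_1,\dots,d_s)$ of integers with $0\le d_i<n_i$. Writing $n=n_i$ and $d=d_i$, put
\begin{equation}\label{eq:P}
 P_i=\sum_{0\le j<d}\frac{(n-d)(d-j)}{n}\,C_{i,j}
    +\sum_{0<j<n-d}\frac{d(n-d-j)}{n}\,C_{i,-j}.
\end{equation}
If $d=0$, then $P_i=0$. Otherwise the coefficient of $C_{i,0}$ is $d(n-d)/n$, and the coefficients decrease linearly along both sides of the cycle, reaching zero at $C_{i,d}$. The two rates of decrease, $(n-d)/n$ and $d/n$, add up to one. Hence, for $d_i\ne0$,
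\begin{equation}\label{eq:Pint}
 P_i\cdot C_{i,0}=-1,\qquad P_i\cdot C_{i,d_i}=1,\qquad
 P_i\cdot C_{i,j}=0\quad(j\ne0,d_i).
\end{equation}
Define
\[
 \Gamma_S=C_0+\sum_iP_i,\qquad
 e_S=\chi-\sum_i\frac{d_i(n_i-d_i)}{n_i},\qquad
 H_S=\Gamma_S+e_SF .
\]
Since $e_S\ge\chi-\delta(\pi)\ge0$, the $\Q$-divisor $H_S$ is effective. It satisfies
\begin{equation}\label{eq:Hint}
 H_S\cdot C_0=0,\qquad H_S\cdot F=H_S\cdot C_{i,d_i}=1,\qquad
 H_S\cdot C_{i,j}=0\quad(j\ne d_i).
\end{equation}
Thus $H_S$ is orthogonal to every component of $\Gamma_S$. It is therefore nef, and $H_S^2=e_S$. Whenever we write $|kH_S|$, the integer $k>0$ is chosen so that $kH_S$ has integer coefficients.

The next lemma contains what we need of \cite[Theorem~1.1]{LLL26} and \cite[Lemma~2.1]{LL26a}.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item The cone $\Nef(X)$ is generated by $F$ and the $H_S$. The surface $X$ is a Mori dream surface if and only if every $H_S$ is semiample.
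\item Every curve other than $C_0$ and the $C_{i,j}$ is nef, and $\MW(\pi)=0$.
\item Every nef integral divisor is linearly equivalent to an effective one.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\MW(\pi)$ is finite, every real divisor class can be written as
\begin{equation}\label{eq:L}
 L=rC_0+bF+\sum_iV_i
\end{equation}
with $V_i$ supported on $F_i$. After moving a multiple of $F_i$ into $bF$, we may assume that $V_i$ is effective and omits some component $C_{i,d_i}$. For the resulting selection $S$, we have $r=L\cdot F$ and $b=L\cdot H_S$ by \eqref{eq:Hint}. So a class that is nonnegative on $F$ and on all the $H_S$ is a nonnegative combination of $C_0$, $F$ and the $C_{i,j}$. Since $F$ and the $H_S$ are nef, the effective cone is generated by these curves and is dual to the cone spanned by $F$ and the $H_S$. This gives (1), because $F$ is semiample.

A curve other than $C_0$ and the $C_{i,j}$ meets all the generators nonnegatively, so it is nef. No section is nef, so $C_0$ is the only section, which proves (2). Consequently an integral class has an expression \eqref{eq:L} with integer coefficients, and (3) follows.
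\end{proof}

\begin{lemma}\label{lem:free}
If $D\in|kH_S|$ does not contain $C_0$, then $D$ is disjoint from $\Supp\Gamma_S$ and $|kH_S|$ is base-point-free.
\end{lemma}

\begin{proof}
Each component of $\Gamma_S$ is orthogonal to $D$, so it is contained in $D$ or disjoint from $D$. Since $\Supp\Gamma_S$ is connected and $C_0\not\subset D$, all of them are disjoint from $D$. The subsystem $k\Gamma_S+|ke_SF|$ has no base point outside $\Supp\Gamma_S$.
\end{proof}

\subsection{An obstruction from the elliptic involution}

Inversion on the generic fiber extends to an involution $\iota$ of $X$. It fixes pointwise both $C_0$ and the closure $R$ of the set of points of order two on the smooth fibers. The smooth locus of $F_i$ is the group $\C^*\times\Z/n_i$ (see \cite{SS19}), so $\iota(C_{i,j})=C_{i,-j}$. Let $u_i$ be the coordinate on $\C^*\subset C_{i,0}$. Then $C_0$ passes through $u_i=1$. The divisor $R$ passes through $u_i=-1$, because multiplication by two is \'etale on the smooth locus of $\pi$.

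We identify $C_0$ with the base. Its conormal bundle $\OO_{C_0}(-C_0)$ has degree $\chi$, and its fiber at $p$ is the cotangent line of $\pi^{-1}(p)$ at the origin.

\begin{proposition}\label{prop:obstruction}
Suppose that $H_S$ is semiample and that all $d_i\ne0$. Then $\OO_{C_0}(-C_0)$ has a global section $\alpha$ such that, for every $i$:
\begin{enumerate}
\item $\alpha(p_i)=\pm(1-2d_i/n_i)\,\mathrm du_i$;
\item if $n_i=2d_i$, then $\alpha$ vanishes at $p_i$ to order at least $d_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k$ and $D\in|kH_S|$ containing no component of $C_0+R$. By Lemma~\ref{lem:free}, $D$ is disjoint from $\Supp\Gamma_S$. Take a rational function $f$ with $\dv(f)=D-kH_S$, and put $g=(f/\iota^*f)^2$. Then
\begin{equation}\label{eq:g}
 \dv(g)=2(D-\iota D)+2k\sum_i(\iota P_i-P_i).
\end{equation}
The last sum involves no $C_{i,0}$. So $\dv(g)$ is disjoint from $C_0$, and it contains no component of $R$. The involution sends $f/\iota^*f$ to its inverse and fixes $C_0+R$ pointwise, so $g=1$ on $C_0+R$. Near $C_0$, the function $(g-1)/(2k)$ is therefore a section of $\OO_X(-C_0)$. Let $\alpha$ be its restriction to $C_0$. In other words, $2k\alpha$ is the derivative of $g$ along the fibers at the origin.

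(1) The curve $C_{i,0}$ lies in $\Supp\Gamma_S$ and is stable under $\iota$, so it misses $D+\iota D$. Hence $g$ has no zero or pole on $\C^*\subset C_{i,0}$. It follows that $g|_{C_{i,0}}=u_i^{\pm c}$, where $c$ is the coefficient of $C_{i,1}$ in \eqref{eq:g}. By \eqref{eq:P}, $c=2k(1-2d_i/n_i)$. Now differentiate at $u_i=1$.

(2) We may assume $\alpha\ne0$. Write $\dv(g-1)=C_0+R+E$, and let $\mu$ be the coefficient of $C_{i,0}$ in $E$. Then $\alpha$ vanishes at $p_i$ to order at least $\mu$. The components of $E$ with negative coefficient are poles of $g$. Since $\iota P_i=P_i$, formula \eqref{eq:g} shows that they miss $\Supp P_i$. By \eqref{eq:Pint}, $C_{i,0}$ is the only curve on which $P_i$ is negative, so $P_i\cdot E\ge-\mu$. Both $C_0$ and $R$ are horizontal and meet $C_{i,0}$, whose coefficient in $P_i$ is $d_i/2$. Therefore
\[
 0=P_i\cdot(C_0+R+E)\ge\frac{d_i}2+\frac{d_i}2-\mu . \qedhere
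\]
\end{proof}

\subsection{A criterion for bounded cohomology}

For a curve $C$ we have $h^2(C)=h^0(K_X-C)\le\chi-1$, so Riemann--Roch gives
\begin{equation}\label{eq:RR}
 h^1(C)\le h^0(C)-1+\tfrac12\,(K_X\cdot C-C^2).
\end{equation}
The following is a special case of \cite[Theorem~1.6(a)]{Li26}, whose idea goes back to Hua and Li. Lemma~\ref{lem:cone}(3) makes the proof short.

\begin{lemma}\label{lem:BCP}
If every $H_S$ is big or semiample, then $X$ has the BCP.
\end{lemma}

\begin{proof}
Choose $k$ with $h^0(kH_S)\ge2$ for all $S$, so that $h^0(lkH_S)\ge l+1$ for all $l\ge0$. Only finitely many curves are not nef, so consider a curve $C\equiv aF+\sum_Sb_SH_S$ with $a,b_S\ge0$. For each $S$, the divisor $C-\lfloor b_S/k\rfloor kH_S$ is nef and integral, hence effective up to linear equivalence. Thus $h^0(C)\ge b_S/k$. Summing over the $n_1\cdots n_s$ selections, we get
\[
 K_X\cdot C=(\chi-2)\sum_Sb_S\le(\chi-2)\,k\,n_1\cdots n_s\,h^0(C).
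\]
Since $C^2\ge0$, the lemma follows from \eqref{eq:RR}.
\end{proof}

\section{Surfaces whose reducible fibers are even}\label{sec:even}

\subsection{A bound for linear systems}

\begin{lemma}\label{lem:count}
Let $L$ be an effective divisor and $S$ a selection. If $L\cdot F\le1$ or $L\cdot H_S<2e_S$, then
\[
 h^0(L)\le L\cdot H_S+1 .
\]
\end{lemma}

\begin{proof}
Let $M$ be the moving part of $|L|$. Since $M$, $F$ and $H_S=\Gamma_S+e_SF$ are nef,
\[
 M\cdot F\le L\cdot F
 \qquad\text{and}\qquad
 e_S\,(M\cdot F)\le M\cdot H_S\le L\cdot H_S .
\]
Either hypothesis thus gives $M\cdot F\le1$. The system $|M|$ has no base point on a general fiber, whereas a line bundle of degree one on an elliptic curve has one. Hence $M\cdot F=0$. A general member of $|M|$ is then vertical and contains no $C_{i,j}$, so $M\sim bF$ for some $b\ge0$. Finally, $h^0(L)=b+1$ and $b=M\cdot H_S\le L\cdot H_S$.
\end{proof}

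\subsection{Semiample generators of the nef cone}

Following \cite{LL26a}, we call $S$ \emph{symmetric} if $d_i\in\{0,n_i/2\}$ for all $i$. Case (1) below extends the Riemann--Roch count made for $e_S=0$ in \cite[Theorem~3.1]{LL26a}. In case (2), the passage from $H^1(\OO_Z)=0$ to semiampleness is Artin's argument \cite{Art62}.

\begin{proposition}\label{prop:semiample}
The divisor $H_S$ is semiample in each of the following cases:
\begin{enumerate}
\item $S$ is symmetric;
\item $2e_S>\chi-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H_S$ and $e=e_S$. By Lemma~\ref{lem:free}, it suffices to find a section of a multiple of $H$ that does not vanish identically on $C_0$.

(1) The divisor $2H$ is integral, and $h^2(2H)=0$ because $(K_X-2H)\cdot F<0$. Riemann--Roch gives
\[
 h^0(2H)\ge\chi+2e-(\chi-2)=2e+2 .
\]
Since $(2H-C_0)\cdot F=1$, Lemma~\ref{lem:count} gives $h^0(2H-C_0)\le2e+1$. So the required section exists.

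(2) Let $k\ge2$ be a common multiple of the $n_i$, and put $Z=k\Gamma_S$. Since $(K_X+Z)\cdot H=\chi-2<2e$, Lemma~\ref{lem:count} gives
\[
 h^0(K_X+Z)\le\chi-1=h^0(K_X).
\]
By Serre duality and the exact sequence
\[
 0=H^1(\OO_X)\to H^1(\OO_Z)\to H^2(\OO_X(-Z))\to H^2(\OO_X)\to0,
\]
we get $H^1(\OO_Z)=0$. Thus $\OO_Z(2kH)$ is trivial by (P). The divisor
\[
 2kH-Z-K_X\sim kH+(ke-\chi+2)F
\]
is big and nef, so $h^1(2kH-Z)=0$ by (V). A nowhere vanishing section of $\OO_Z(2kH)$ therefore extends to $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Completing the square in the definition of $e_S$ gives
\begin{equation}\label{eq:e}
 e_S=\chi-\frac{N(\pi)}4+\sum_i\frac{(n_i-2d_i)^2}{4n_i}.
\end{equation}
In particular, $e_S>\chi-N(\pi)/4$ whenever $S$ is not symmetric. As the $n_i$ are even, $N(\pi)/4=\delta(\pi)\le\chi$, so $H_S$ is big for every such $S$.

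(a) By Proposition~\ref{prop:semiample}(1), every $H_S$ is big or semiample. So $X$ has the BCP by Lemma~\ref{lem:BCP}. A nef divisor is a nonnegative rational combination of $F$ and the $H_S$. If its square is zero, no big $H_S$ occurs in this combination, and it is semiample.

(b) Every selection is symmetric. Apply Proposition~\ref{prop:semiample}(1) and Lemma~\ref{lem:cone}(1).

(c) If $S$ is not symmetric, then $2e_S>2\chi-N(\pi)/2\ge\chi-2$. So Proposition~\ref{prop:semiample} covers every selection, and Lemma~\ref{lem:cone}(1) applies.

(d) As in \cite{LL26a}, take $d_i=m_i-1\ge1$ and $d_j=m_j$ for $j\ne i$. This selection is not symmetric, so $H_S$ is big and nef. If it were semiample, Proposition~\ref{prop:obstruction} would give a section of $\OO_{\PP^1}(\chi)$ that is nonzero at $p_i$ and has at least $\sum_{j\ne i}m_j=T-m_i>\chi$ zeros, counted with multiplicity. This is impossible.

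(e) One implication is (c). If $N(\pi)>2\chi+4$, then $T-2>\chi$, and (d) applies to the fiber with $m_i=2$.
\end{proof}

\begin{remark}
Formula \eqref{eq:e} and the proof of (c) do not use the parity of the $n_i$. They therefore recover the Mori dream property for $N(\pi)\le2\chi+4$ in the generality of \cite{LL26b}. Since $e_S\ge\chi-\delta(\pi)$, Proposition~\ref{prop:semiample}(2) also shows that $X$ is a Mori dream surface whenever $2\delta(\pi)<\chi+2$.
\end{remark}

\section{The counterexample with three fibers of type \texorpdfstring{$I_3$}{I3}}\label{sec:odd}

Now let $(n_1,n_2,n_3,n_4)=(3,3,3,4)$. We consider the relatively minimal surfaces defined by
\[
 y^2=x^3+A(t)x+B(t),\qquad \deg A\le12,\quad\deg B\le18 .
\]
Call a tuple $(A,B,p_1,\dots,p_4)$, with distinct $p_i\in\C$, \emph{admissible} if $\Delta=4A^3+27B^2$ is coprime to $A$, has a zero of order $n_i$ at each $p_i$, and has $23$ further simple zeros. Then $\deg\Delta=36$, the singular fibers are $I_4+3I_3+23I_1$, and $\delta(\pi)=\chi=3$. For $\{i,j,l\}=\{1,2,3\}$, put
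\[
 w_i=\frac{|p_j-p_l|\,|A(p_i)|^{1/4}}{|p_i-p_4|^2}.
\]

We use the following case of Kloosterman's theorem \cite[Theorem~1.1]{Klo07}. In the moduli space of Jacobian elliptic surfaces over $\PP^1$ with $\chi=3$, those with nonconstant $j$-invariant and Picard number $\rho\ge12$ form a countable union of subvarieties of dimension at most $18$.

\begin{lemma}\label{lem:exists}
Some admissible tuple has $w_1>w_2+w_3$ and $\MW(\pi)=0$.
\end{lemma}

\begin{proof}
Take $(p_1,\dots,p_4)=(1,2,3,0)$. Let $Q$ be a polynomial of degree $18$ with a zero of order $n_i$ at each $p_i$ and five further simple zeros, scaled so that $-4$ is not a critical value. For $A=-3$ and $B=2+Q$ we have $\Delta=27Q(Q+4)$, so this tuple is admissible. The triple $(w_1,w_2,w_3)$ is proportional to $(1,\frac12,\frac19)$, so $w_1>w_2+w_3$.

The admissible tuples form a Zariski open subset of a locus defined by $\sum n_i=13$ equations in $\C^{13+19+4}$. An irreducible component $W$ through our tuple thus has dimension at least $23$. Isomorphic fibrations differ by an automorphism of $\PP^1$ and a rescaling $(A,B)\mapsto(c^4A,c^6B)$. So the image of $W$ in the moduli space has dimension at least $23-4=19$. The $j$-invariants have poles and are therefore nonconstant. By Kloosterman's theorem, the tuples with $\rho\ge12$ lie in countably many proper subvarieties of $W$.

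These subvarieties cannot cover the nonempty Euclidean open subset of $W$ on which $w_1>w_2+w_3$. At a remaining point of that subset, the Shioda--Tate formula $\rho=11+\operatorname{rank}\MW(\pi)$ shows that $\MW(\pi)$ is finite. It is then trivial by Lemma~\ref{lem:cone}(2).
\end{proof}

Fix a surface $X$ as in Lemma~\ref{lem:exists}. We have $e_S=0$ exactly when $d_4=2$ and $d_1,d_2,d_3\in\{1,2\}$. By Lemma~\ref{lem:cone} and the Hodge index theorem, these eight classes $H_S$ span the nonvertical isotropic extremal rays of $\Nef(X)$. The rays are distinct by \eqref{eq:Hint}.

\begin{proposition}\label{prop:odd}
None of the eight isotropic classes $H_S$ is semiample.
\end{proposition}

\begin{proof}
Suppose that one is, and let $\alpha$ be given by Proposition~\ref{prop:obstruction}. The sections of the conormal bundle of $C_0$ are the forms $a(t)\,\mathrm dx/y$ with $\deg a\le3$. By part (2) of that proposition,
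\[
 \alpha=(t-p_4)^2\,\ell(t)\,\frac{\mathrm dx}{y},\qquad\deg\ell\le1 .
\]
The Weierstrass cubic over $p_i$ is $y^2=(x-r)^2(x+2r)$, where $A(p_i)=-3r^2$. The form $\mathrm dx/y$ has residues $\pm(3r)^{-1/2}$ on the two branches of the node, so $\mathrm du_i/u_i=\pm(3r)^{1/2}\,\mathrm dx/y$. Part (1) now gives
\[
 |p_i-p_4|^2\,|\ell(p_i)|=\tfrac13\,|3A(p_i)|^{1/4}\qquad(i=1,2,3).
\]
Since $\deg\ell\le1$,
\[
 (p_2-p_3)\ell(p_1)+(p_3-p_1)\ell(p_2)+(p_1-p_2)\ell(p_3)=0 .
\]
The absolute values of the three terms are $3^{-3/4}w_1$, $3^{-3/4}w_2$ and $3^{-3/4}w_3$. This contradicts $w_1>w_2+w_3$.
\end{proof}

The remaining assertions are consequences of this proposition. For part (2) we follow \cite[Proposition~4.2]{LL26a}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The curves $C_0$ and $C_{i,j}$ generate $\Pic(X)$, so by \eqref{eq:Hint} every $H_S$ has integer intersection with every integral class. We claim that
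\begin{equation}\label{eq:positive}
 C\cdot H_S\ge1\quad\text{for every nef curve $C$ and every selection $S$.}
\end{equation}
Otherwise $C\cdot H_S=0$. By the Hodge index theorem, $H_S$ is then isotropic and $C\equiv rH_S$ with $r=C\cdot F>0$. A multiple of $C$ is thus a member of some $|kH_S|$ not containing $C_0$. By Lemma~\ref{lem:free}, this contradicts Proposition~\ref{prop:odd}.

(1) Let $H_S$ be isotropic. By \eqref{eq:P}, the divisor $D=6H_S$ is integral, and both $\frac12$ and $\frac13$ occur among the coefficients of the $P_i$. Each such coefficient equals $H_S\cdot H_{S'}$ for a selection $S'$ that differs from $S$ in one fiber. Hence $rH_S$ is an integral class only when $r\in6\Z$, and $D$ is primitive.

For $m\ge1$, every component of a member of $|mD|$ is orthogonal to $H_S$. By \eqref{eq:positive}, it is one of the finitely many curves that are not nef. So the projective space $|mD|$ is countable, and hence is a point. Thus $h^0(D)=1$ and $\kappa(X,D)=0$. Since $K_X\sim F$, we have $h^2(D)=0$ and $\chi(\OO_X(D))=3-3=0$, whence $h^1(D)=1$.

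By (V), $h^1(D+bF)=0$ for all $b\ge2$, so the Leray spectral sequence gives $R^1\pi_*\OO_X(D)=0$. Therefore $\pi_*\OO_X(D)$ is a vector bundle of rank six on $\PP^1$ with $h^0=h^1=1$. The only such bundle is $\OO_{\PP^1}\oplus\OO_{\PP^1}(-2)\oplus\OO_{\PP^1}(-1)^{\oplus4}$.

(2) If $C\equiv aF+\sum_Sb_SH_S$ is a nef curve, with $a,b_S\ge0$, then \eqref{eq:positive} gives $C^2\ge\sum_Sb_S=K_X\cdot C$. If $C=C_{i,j}$, then $K_X\cdot C-C^2=2$. In both cases \eqref{eq:RR} yields $h^1(C)\le h^0(C)$. Finally, $h^0(C_0)=\chi(\OO_X(C_0))=1$ and $h^2(C_0)=0$, so $h^1(C_0)=0$.
\end{proof}

\end{document}
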